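\documentclass[reqno,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Serrin's problem for quasilinear nonlocal operators]{Serrin's overdetermined problem for quasilinear operators of nonlocal and mixed local-nonlocal type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{35N25, 35B06, 35J92, 35M12, 35R11}
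\keywords{Overdetermined problems, fractional $(s,q)$-Laplacian, mixed local and nonlocal operators, continuous Steiner symmetrization, rough domains}

\maketitle

\begin{abstract}
We prove Serrin's symmetry theorem for the fractional $(s,q)$-Laplacian and for its sum with a $p$-Laplacian, for all $p,q\in(1,+\infty)$ and $s\in(0,1)$. In particular, balls are the only smooth bounded domains whose torsion function for the fractional $(s,q)$-Laplacian has constant fractional normal derivative. In the mixed case, the domain is an arbitrary bounded open set and the reaction is an arbitrary continuous function. In the purely nonlocal case, the boundary may be Lipschitz or rougher, and the overdetermined condition is imposed only almost everywhere. The proofs do not use moving planes or linearization.
\end{abstract}

\section{Introduction}

\noindent
An elliptic Dirichlet problem determines the normal derivative of its solution, so prescribing this derivative as well puts a restriction on the domain. Serrin's theorem~\cite{S71} identifies the restriction in the most basic case: if the torsion function of a smooth bounded domain has constant normal derivative, then the domain is a ball. The proof by moving planes rests on regularity up to the boundary and on Hopf type lemmas.

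This result has been extended in many directions. We mention the works of Garofalo \& Lewis~\cite{GL89} and Brock \& Henrot~\cite{BH02} on the $p$-Laplacian, and those of Vogel~\cite{V92} and Figalli \& Zhang~\cite{FZ} on nonsmooth domains. For the fractional Laplacian, the theorem was proved by Fall \& Jarohs~\cite{FJ15} in sets of class $C^2$, after a planar result of Dalibard \& G\'erard-Varet~\cite{DG13}. Linear operators of mixed local-nonlocal type were treated by Biswas, Modasiya \& Sen~\cite{BMS23}.

For quasilinear nonlocal operators, the boundary theory needed to pose the problem is recent. It was developed in~\cite{IMS16,DQ17,IMS20,IM24} for the fractional $(s,q)$-Laplacian. For the sum of this operator and a $p$-Laplacian, Antonini \& Cozzi~\cite{AC} obtained global $C^{1,\theta}$ estimates and a Hopf lemma, building on the work of De Filippis \& Mingione~\cite{DM24}. To our knowledge, Serrin's theorem has remained open for both operators, even for the torsion problem. The Hopf lemmas just quoted concern a single solution, whereas moving planes require one for the \emph{difference} of two solutions, together with a second-order version at corners. This difference solves a linear equation whose kernel vanishes or blows up at pairs of points where the solutions do not separate values. Even the interior strong comparison principle has only lately been settled in full generality---see~\cite{YZ,LW}. The aim of this paper is to prove Serrin's theorem for both operators by a different route.

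\vspace{4pt}

Fix an integer $n\ge2$ and exponents $p,q\in(1,+\infty)$, $s\in(0,1)$. With $\phi(t)\coloneqq|t|^{q-2}t$, we set
$$
Q_Nu(x)=(-\Delta_q)^su(x)\coloneqq2\,\mathrm{P.V.}\int_{\R^n}\frac{\phi(u(x)-u(y))}{|x-y|^{n+sq}}\,dy\qquad\mbox{and}\qquad Qu\coloneqq-\Delta_pu+Q_Nu.
$$
Throughout, $\Omega\subset\R^n$ is a nonempty bounded open set, $d\coloneqq\dist(\cdot,\partial\Omega)$, and $f\colon[0,+\infty)\to\R$ is continuous. We begin with the mixed operator.

\begin{theorem}[Mixed operators]\label{thm:mixed}
Let $p,q\in(1,+\infty)$ and $s\in(0,1)$. Let $u\in C^{0,1}(\R^n)$ be a weak solution of
\begin{equation}\label{mixedprob}
\begin{cases}
Qu=f(u),\quad u>0&\quad\mbox{in }\Omega,\\
u=0&\quad\mbox{in }\R^n\setminus\Omega.
\end{cases}
\end{equation}
Suppose that, for some constant $c>0$,
\begin{equation}\label{overmixed}
\lim_{\eps\searrow0}\frac1\eps\int_{\{0<u<\eps\}}\big||Du|^p-c^p\big|\,dx=0.
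\end{equation}
Then $\Omega$ is a ball, and $u$ is radial and radially non-increasing. Condition~\eqref{overmixed} holds, in particular, if $|Du(x)|\to c$ as $x\to\partial\Omega$ from within $\Omega$.
\end{theorem}

The exponents are unrelated, $f$ need not be Lipschitz or have a sign, and $\Omega$ need not be smooth or connected. The statement is false without the nonlocal term, as two disjoint equal balls show.

The proof uses Brock's continuous Steiner symmetrization $u^t$ of $u$~\cite{B95,B00}. Unless $u$ is already symmetric, the Gagliardo seminorm of $u^t$ decreases at a linear rate in $t$. This mechanism was found by Carrillo, Hittmeir, Volzone \& Yao~\cite{CHVY} for interaction energies, and by Delgadino \& Vaughan~\cite{DV} for Gagliardo seminorms. We prove a version with an explicit rate. To contradict this decay, we test the equation with a truncation of $u^t-u$, an idea borrowed from Brock~\cite{B00,B16}.

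\vspace{4pt}

Our second and principal result concerns the fractional $(s,q)$-Laplacian alone. Solutions now behave like $d^s$, and the role of the normal derivative is played by the trace of $u/d^s$. Write $\sigma$ for the restriction of $\Haus^{n-1}$ to $\partial\Omega$, and $\partial^*\Omega$ for the reduced boundary. We assume that, for some $\Lambda\ge1$,
\begin{equation}\label{ass:Omega}
\begin{cases}
\Lambda^{-1}\varrho^{n-1}\le\sigma(B_\varrho(\xi))\le\Lambda\varrho^{n-1}\quad\mbox{for all }\xi\in\partial\Omega,\ \varrho\in(0,1],\\
\sigma(\partial\Omega\setminus\partial^*\Omega)=0.
\end{cases}
\end{equation}
Every bounded Lipschitz open set satisfies~\eqref{ass:Omega}. We also require \emph{one} of the following:
\begin{itemize}
\item[(F1)] $f$ is non-increasing;
\item[(F2)] the solution $u$ belongs to $BV(\R^n)$;
\item[(F3)] $f$ is locally Lipschitz in $[0,+\infty)$ and $sq>q-2$.
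\end{itemize}

\begin{theorem}[Fractional $(s,q)$-Laplacian]\label{thm:frac}
Let $q\in(1,+\infty)$ and $s\in(0,1)$, and let $\Omega$ satisfy~\eqref{ass:Omega}. Let $u$ be a weak solution of
\begin{equation}\label{fracprob}
\begin{cases}
(-\Delta_q)^su=f(u),\quad u>0&\quad\mbox{in }\Omega,\\
u=0&\quad\mbox{in }\R^n\setminus\Omega,
\end{cases}
\end{equation}
with $u/d^s\in L^\infty(\Omega)$, and assume one of \emph{(F1)--(F3)}. Suppose that, for some constant $c>0$,
\begin{equation}\label{overfrac}
\frac{u(x)}{d(x)^s}\to c\quad\mbox{as }x\to\xi\mbox{ non-tangentially, for $\sigma$-a.e.~}\xi\in\partial\Omega.
\end{equation}
Then $\Omega$ is a ball, and $u$ is radial and radially non-increasing. When $sq>q-1$, condition \emph{(F2)} is automatically satisfied.
\end{theorem}

Thus we cover the torsion problem for all $q$ and $s$, Lipschitz reactions for $sq>q-2$, and continuous reactions for $sq>q-1$. We do not know whether (F1)--(F3) can be dropped in the remaining cases, or whether the boundedness of $u/d^s$ follows from~\eqref{overfrac} in rough sets. As far as we know, the theorem is new also for $q=2$ when $\partial\Omega$ is merely Lipschitz. The proof is quantitative: when the trace of $u/d^s$ is not constant, it bounds an asymmetry functional of $u$ linearly by the $L^1$ oscillation of the trace (Proposition~\ref{prop:quant}).

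The difficulty here is that $u^t$ does not vanish outside $\Omega$, and that the resulting error is nonlocal and of order exactly $t$. For $q=2$ and smooth deformations of smooth domains, errors of this kind are computed by the fractional Hadamard formula~\cite{DG13,DFW21}. Symmetrization, however, moves the boundary with a velocity that is only bounded and measurable. We split the error into a convexity remainder, whose integrand is non-negative, and a term that can be dominated. Their sum can then be bounded from below by a pointwise blow-up at almost every boundary point. A one-dimensional identity shows that the limit is \emph{linear} in the normal velocity, which has zero mean. The same convexity remainder appears in the recent Pohozaev identity of Ortega~\cite{O}.

\vspace{4pt}

In smooth domains, the regularity assumed above is known to hold, and we obtain the following statement.

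\begin{corollary}\label{cor}
Let $p,q\in(1,+\infty)$ and $s\in(0,1)$.
\begin{itemize}
\item[(i)] Let $p>sq$ and $\partial\Omega\in C^{1,\alpha}$ for some $\alpha\in(0,1)$. The weak solution of $Qu=1$ in $\Omega$, $u=0$ in $\R^n\setminus\Omega$, has constant normal derivative on $\partial\Omega$ if and only if $\Omega$ is a ball.
\item[(ii)] Let $\Omega$ be a domain of class $C^{1,1}$, and let $u$ be the weak solution of $(-\Delta_q)^su=1$ in $\Omega$, $u=0$ in $\R^n\setminus\Omega$. Then $u/d^s$ is constant on $\partial\Omega$ if and only if $\Omega$ is a ball.
\end{itemize}
\end{corollary}

Indeed, in case (i) the solution is of class $C^{1,\theta}(\overline\Omega)$, is positive in $\Omega$, and has nonzero normal derivative, by~\cite[Corollary~1.3]{AC}. In case (ii), the quotient $u/d^s$ extends continuously to $\overline\Omega$ by~\cite{IMS20,IM24}, and is positive there by~\cite{DQ17}. The two theorems then give the ``only if'' parts. The converse follows from uniqueness and rotation invariance.

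\vspace{4pt}

After fixing the notation in Section~\ref{sec:prel}, we establish the symmetrization inequality in Section~\ref{sec:sym}. Theorems~\ref{thm:mixed} and~\ref{thm:frac} are proved in Sections~\ref{sec:mixed} and~\ref{sec:frac}. Section~\ref{sec:gnn} records a by-product on symmetric domains. Two one-dimensional lemmas are proved in Appendices~\ref{app:css} and~\ref{app:1d}.

\section{Notation and definitions}\label{sec:prel}

\begin{itemize}
\itemsep3pt
\item We write $\delta v(x,y)\coloneqq v(x)-v(y)$, and we let
$$
\beta(a,b)\coloneqq\frac{|a|^q}q-\frac{|b|^q}q-\phi(b)(a-b)\ge0.
$$
With all double integrals taken over $\R^n\times\R^n$ against $d\mathsf k\coloneqq|x-y|^{-n-sq}\,dxdy$, we set
$$
\E(v)\coloneqq\frac1q\iint|\delta v|^q\,d\mathsf k,\qquad\langle Q_Nv,\varphi\rangle\coloneqq\iint\phi(\delta v)\,\delta\varphi\,d\mathsf k,\qquad\B(w,v)\coloneqq\iint\beta(\delta w,\delta v)\,d\mathsf k.
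$$
For $v,w\in W^{s,q}(\R^n)$ we have
\begin{equation}\label{taylor}
\E(w)-\E(v)=\langle Q_Nv,w-v\rangle+\B(w,v).
\end{equation}

\item A weak solution of $Q_Nu=f(u)$ in $\Omega$ is a bounded non-negative $u\in W^{s,q}(\R^n)$ such that $\langle Q_Nu,\varphi\rangle=\int f(u)\varphi\,dx$ for all $\varphi\in C^\infty_c(\Omega)$. For $Qu=f(u)$, we also require $u\in W^{1,p}(\R^n)$ and add $\int|Du|^{p-2}Du\cdot D\varphi\,dx$ to the left-hand side. By mollification, any function in the same spaces with compact support in $\Omega$ is an admissible test function. Positivity of $u$ refers to its continuous representative.

\item After a translation, $\Omega\subset B_R$ with $R\coloneqq\diam\Omega$. Given a unit vector $e$, we write $x=(x',r)$, with $x'\in e^\perp$ and $r=x\cdot e$, and $E_{x'}\coloneqq\{r:(x',r)\in E\}$. A function $u$ is \emph{symmetric decreasing in the direction $e$} if, for some $\lambda\in\R$, every $u(x',\cdot)$ is a non-increasing function of $|r-\lambda|$.

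Suppose that a nonzero, non-negative $u\in C_c(\R^n)$ has this property for every $e$. All the hyperplanes of symmetry pass through the barycenter of $u$. Hence $u$ is radial and radially non-increasing about this point, and $\{u>0\}$ is a ball.

\item We recall some standard consequences of~\eqref{ass:Omega}---see, e.g.,~\cite{M12}. Let $\nu$ be the outer unit normal on $\partial^*\Omega$. By De Giorgi's theorem, at each $\xi\in\partial^*\Omega$ the sets $(\Omega-\xi)/t$ converge in $L^1_{\rm loc}$ to $H_\xi\coloneqq\{z\cdot\nu(\xi)<0\}$ as $t\searrow0$. Moreover, the corresponding rescalings of $\sigma$ converge weakly to the surface measure of $\partial H_\xi$. The lower bound in~\eqref{ass:Omega} then implies that
\begin{equation}\label{distblow}
d(\xi+tz)/t\to|z\cdot\nu(\xi)|\quad\mbox{locally uniformly in }z.
\end{equation}
In particular, compact subsets of $H_\xi$ eventually lie in $(\Omega-\xi)/t$, and compact subsets of $-H_\xi$ eventually lie outside its closure. A covering argument gives
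\begin{equation}\label{layer}
\big|\{x\in B_\varrho(\xi):d(x)<\eta\varrho\}\big|\le C\eta\varrho^n\quad\mbox{for }\xi\in\partial\Omega,\ \varrho,\eta\in(0,1].
\end{equation}
Finally, the area formula states that, for Borel functions $\psi\ge0$,
\begin{equation}\label{area}
\int_{\partial\Omega}\psi\,|\nu\cdot e|\,d\sigma=\int_{e^\perp}\sum_{r\in(\partial\Omega)_{x'}}\psi(x',r)\,dx'.
\end{equation}

\item Non-tangential convergence $x\to\xi$ means that $x\in\Omega$ and that $|x-\xi|/d(x)$ stays bounded. The letter $C$ stands for positive constants that may depend on the data and on $u$, but never on the small parameters $t$, $\eps$, $\eta$.
\end{itemize}

\section{A symmetrization inequality}\label{sec:sym}

\noindent
We first recall Brock's construction~\cite{B95}. A subset $G$ of $\R$ is \emph{elementary} if it is a finite union of bounded open intervals with disjoint closures. Let each interval keep its length while its center $m$ moves to $me^{-t}$. When some intervals touch, replace them by the open interval that they fill, and continue. This defines an elementary set $T_tG$ for all $t\ge0$. For a bounded open set $E\subset\R$, let
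$$
E^t\coloneqq\bigcup\big\{T_tG:G\mbox{ elementary},\ \overline G\subset E\big\}.
$$
For two such sets $E$ and $F$, define
$$
\dd(E,F)\coloneqq\int_E\int_F(r-r')^2\,drdr'-\frac{|E||F|\big(|E|^2+|F|^2\big)}{12}.
$$
If both are nonempty, with barycenters $m_E$ and $m_F$, expanding the square gives
\begin{equation}\label{ddec}
\dd(E,F)=|F|\,\mathsf v(E)+|E|\,\mathsf v(F)+|E||F|(m_E-m_F)^2,
\end{equation}
where $\mathsf v(E)\coloneqq\int_E(r-m_E)^2\,dr-|E|^3/12$. Note that $\mathsf v(E)\ge0$, with equality only if $E$ is an interval up to a null set.

\begin{lemma}\label{lem:css}
Let $E,F\subset(-R,R)$ be open and let $t>0$.
\begin{itemize}
\item[(a)] $|E^t|=|E|$, and $E\subset F$ implies $E^t\subset F^t$. If $G,G'$ are elementary and $\overline G\subset E\subset G'$, then $T_tG\subset E^t\subset T_tG'$.
\item[(b)] $E^t\subset E+[-Rt,Rt]$, and $r\in E^t$ whenever $[r-Rt,r+Rt]\subset E$.
\item[(c)] $\big|\int_{E^t}\psi-\int_E\psi\big|\le Rt\int_\R|\psi'|$ for all $\psi\in C^1_c(\R)$.
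\item[(d)] If $k$ is even, continuous, and non-increasing in $[0,2R]$, then
$$
\int_{E^t}\int_{F^t}k(r-r')\,drdr'\ge\int_E\int_Fk(r-r')\,drdr'.
$$
\item[(e)] $\dd(E^t,F^t)\le e^{-2t}\dd(E,F)$.
\end{itemize}
\end{lemma}

Apart perhaps from (e), these facts are well known. We prove them in Appendix~\ref{app:css}.

Now fix a unit vector $e$ and a continuous function $u\ge0$ on $\R^n$, not identically zero and vanishing outside $B_R$. For $h\ge0$, let $\{u>h\}^t$ be the set obtained by symmetrizing each section $E_{h,x'}\coloneqq\{u>h\}_{x'}$. By the definition of $E^t$, this set is open and equals $\bigcup_{h'>h}\{u>h'\}^t$. Hence there is a function $u^t\ge0$ with $\{u^t>h\}=\{u>h\}^t$ for all $h\ge0$. It is equimeasurable with $u$ and vanishes outside $B_R$. By parts (b) and (c) of the lemma,
\begin{align}
\label{displ}
|u^t(x)-u(x)|&\le\max_{|\tau|\le Rt}|u(x+\tau e)-u(x)|&&\mbox{for all }x\in\R^n,\\
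\label{transport}
\bigg|\int(u^t-u)\psi\,dx\bigg|&\le Rt\,\|u\|_{L^\infty}\|D\psi\|_{L^1}&&\mbox{for all }\psi\in C^1_c(\R^n).
\end{align}
We measure the asymmetry of $u$ by the finite, non-negative quantity
$$
\D_e(u)\coloneqq2\iint_{\{0<h'<h\}}\phi'(h-h')\bigg(\int_{e^\perp}\int_{e^\perp}\dd\big(E_{h,x'},E_{h',y'}\big)\,dx'dy'\bigg)dhdh'.
$$

\begin{proposition}\label{prop:decay}
There is a constant $\gamma>0$, depending only on $n$, $q$, $s$, and $R$, such that
\begin{equation}\label{decay}
\E(u^t)+\gamma\big(1-e^{-2t}\big)\D_e(u)\le\E(u)\quad\mbox{for all }t>0.
\end{equation}
Moreover, if $\D_e(u)=0$, then $u$ is symmetric decreasing in the direction $e$.
\end{proposition}

\begin{proof}
For $a>b\ge0$ we have $(a-b)^q/q=\iint_{\{b\le h'<h<a\}}\phi'(h-h')\,dhdh'$. Therefore,
\begin{equation}\label{cake}
\E(u)=2\iint_{\{0<h'<h\}}\phi'(h-h')\bigg(\int_{\{u>h\}}\int_{\{u\le h'\}}\frac{dxdy}{|x-y|^{n+sq}}\bigg)dhdh',
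\end{equation}
and likewise for $u^t$. Fix $x'\ne y'$, and let $E\coloneqq E_{h,x'}$, $F\coloneqq E_{h',y'}$, and
$$
k(r)\coloneqq\big(r^2+|x'-y'|^2\big)^{-\frac{n+sq}2}.
$$
We claim that, with $\gamma\coloneqq\frac{n+sq}2(8R^2)^{-\frac{n+sq+2}2}$,
\begin{equation}\label{lines}
\int_{E^t}\int_{\R\setminus F^t}k(r-r')+\gamma\big(1-e^{-2t}\big)\dd(E,F)\le\int_E\int_{\R\setminus F}k(r-r').
\end{equation}
This is clear if $E$ or $F$ is empty. Otherwise $|x'-y'|<2R$, so that $k(r)+\gamma r^2$ is non-increasing in $[0,2R]$. Parts (d), (a), and (e) of Lemma~\ref{lem:css} give
$$
\int_{E^t}\int_{F^t}k-\int_E\int_Fk\ge\gamma\big(\dd(E,F)-\dd(E^t,F^t)\big)\ge\gamma\big(1-e^{-2t}\big)\dd(E,F).
$$
Since $\int_E\int_{\R\setminus F}k=|E|\,\|k\|_{L^1}-\int_E\int_Fk$, this proves~\eqref{lines}. Integrating~\eqref{lines} and using~\eqref{cake}, we obtain~\eqref{decay}.

If $\D_e(u)=0$, then, $\dd$ being symmetric, $\dd(E_{h,x'},E_{h',y'})=0$ for almost every $(h,x',h',y')$. By~\eqref{ddec} and Fubini's theorem, there is $\lambda\in\R$ such that almost every nonempty section is an interval centered at $\lambda$, up to a null set. As $u$ is continuous, the last assertion follows.
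\end{proof}

Taking $q=p$ in~\eqref{decay} and letting $s\nearrow1$ through the Bourgain--Brezis--Mironescu theorem~\cite{BBM}, we recover Brock's inequality~\cite{B95,B00}
\begin{equation}\label{PS}
\|Du^t\|_{L^p}\le\|Du\|_{L^p}\quad\mbox{if }u\in W^{1,p}(\R^n).
\end{equation}
Letting $p\to+\infty$, we also see that the Lipschitz constant does not increase.

The next lemma deals with the reaction. It is the only place where (F1)--(F3) are used.

\begin{lemma}\label{lem:f}
Assume one of \emph{(F1)--(F3)}. In case \emph{(F3)}, suppose also that, for small $t$,
\begin{equation}\label{Bbound}
\B(u^t,u)\le Ct-\int_{\R^n}f(u)(u^t-u)\,dx.
\end{equation}
Then $\int_{\R^n}f(u)(u^t-u)\,dx\ge-o(t)$ as $t\searrow0$.
\end{lemma}

\begin{proof}
Let $w\coloneqq u^t-u$, and let $\Phi$ be the primitive of $f$ vanishing at $0$. By equimeasurability,
\begin{equation}\label{fid}
-\int f(u)w\,dx=\int\big(\Phi(u^t)-\Phi(u)-f(u)w\big)\,dx.
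\end{equation}
Under (F1), $\Phi$ is concave and the right-hand side is non-positive. Under (F2), inequality~\eqref{displ} yields $\|w\|_{L^\infty}\to0$ and $\|w\|_{L^1}\le2Rt\,|Du|(\R^n)$. Hence the right-hand side is $o(t)$, by the uniform continuity of $f$ on the range of $u$.

Under (F3), the right-hand side of~\eqref{fid} is at most $C\|w\|^2_{L^2}$, and we show that $\|w\|^2_{L^2}=o(t)$. Let $m\coloneqq\max\{q,2\}$. For $|a|,|b|\le\|u\|_{L^\infty}$ we have $|a-b|^m\le C\beta(a,b)$. Thus~\eqref{Bbound} gives
$$
\iint|\delta w|^m\,d\mathsf k\le C\big(t+\|w\|^2_{L^2}\big).
$$
Let $w_\varrho$ be a standard mollification of $w$ at scale $\varrho$. Then $\|w-w_\varrho\|^m_{L^m}\le C\varrho^{sq}\iint|\delta w|^m\,d\mathsf k$, while $|w_\varrho|\le Ct/\varrho$ by~\eqref{transport}. Since $sq>m-2$, we can pick $\theta\in(0,1/2)$ with $2\theta sq>m-2$. Choosing $\varrho=t^\theta$ and recalling that $w$ vanishes outside $B_R$, we find
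\begin{align*}
\|w\|^2_{L^2}&\le Ct^{\frac{2\theta sq}m}\big(t+\|w\|^2_{L^2}\big)^{\frac2m}+Ct^{2-2\theta}\\
&\le Ct^{\frac{2\theta sq+2-m}m}\big(t+\|w\|^2_{L^2}\big)+Ct^{2-2\theta}.
\end{align*}
The first exponent in the last line is positive and the second exceeds $1$. The claim follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:mixed}}\label{sec:mixed}

\noindent
Fix a unit vector $e$. By Proposition~\ref{prop:decay} and the remark on radial symmetry in Section~\ref{sec:prel}, it is enough to show that $\D_e(u)=0$.

\subsection*{Step 1: Size of the low level sets}
Test the equation with $\min\{(u-\eta)_+,\eps\}$. This is a non-decreasing function of $u$, so the nonlocal term is non-negative. Letting $\eta\searrow0$, we get
\begin{equation}\label{lowenergy}
\int_{\{0<u<\eps\}}|Du|^p\,dx\le C\eps.
\end{equation}
Together with~\eqref{overmixed}, this gives
\begin{equation}\label{lowmeasure}
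|\{0<u<\eps\}|\le C\eps\quad\mbox{for small }\eps.
\end{equation}
If $|Du|\to c$ at $\partial\Omega$, then $|Du|\to c$ uniformly on $\{0<u<\eps\}$ as $\eps\searrow0$. In this case~\eqref{lowmeasure} follows directly from~\eqref{lowenergy}, and it implies~\eqref{overmixed}. This proves the last assertion of the theorem.

\subsection*{Step 2: The local term}
Let $L$ be the Lipschitz constant of $u$ and set $\eps\coloneqq2LRt$, so that $|u^t-u|\le\eps/2$ by~\eqref{displ}. The function
$$
\varphi\coloneqq(u^t-\eps)_+-(u-\eps)_+
$$
is Lipschitz and is supported in the compact set $\{u\ge\eps/2\}\subset\Omega$. Apply Young's inequality, and then~\eqref{PS} to $(u-\eps)_+$, whose symmetrization is $(u^t-\eps)_+$. We obtain
\begin{align*}
\int|Du|^{p-2}Du\cdot D\varphi\,dx&\le\frac1p\int_{\{u^t>\eps\}}|Du^t|^p+\frac{p-1}p\int_{\{u^t>\eps\}}|Du|^p-\int_{\{u>\eps\}}|Du|^p\\
&\le\frac{p-1}p\int\big(\chi_{\{u^t>\eps\}}-\chi_{\{u>\eps\}}\big)|Du|^p\,dx.
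\end{align*}
The two level sets have the same measure, so we may replace $|Du|^p$ by $|Du|^p-c^p$ in the last integral. Their symmetric difference lies in $\{0<u<2\eps\}$. Hence, by~\eqref{overmixed},
\begin{equation}\label{localterm}
\int|Du|^{p-2}Du\cdot D\varphi\,dx\le o(t).
\end{equation}

\subsection*{Step 3: The nonlocal term}
Write $\varphi=(u^t-u)-\psi$, with $\psi\coloneqq\min\{u^t,\eps\}-\min\{u,\eps\}$. The function $\psi$ is $2L$-Lipschitz, is bounded by $\eps$, and vanishes outside $\{0<u<\eps\}\cup\{0<u^t<\eps\}$. By~\eqref{lowmeasure} and equimeasurability,
\begin{equation}\label{psi}
\|\psi\|_{L^1}\le Ct^2\qquad\mbox{and}\qquad\|D\psi\|_{L^1}\le Ct.
\end{equation}
Consequently, $\|\psi(\cdot+y)-\psi\|_{L^1}\le Ct\min\{|y|,t\}$. As $u$ is bounded and Lipschitz,
$$
|\langle Q_Nu,\psi\rangle|\le Ct\int_{\R^n}\frac{\min\{|y|,1\}^{q-1}\min\{|y|,t\}}{|y|^{n+sq}}\,dy=o(t),
$$
by dominated convergence. Using~\eqref{taylor} and~\eqref{decay}, we conclude that
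\begin{equation}\label{nonlocalterm}
\langle Q_Nu,\varphi\rangle\le\E(u^t)-\E(u)+o(t)\le-2\gamma t\,\D_e(u)+o(t).
\end{equation}

\subsection*{Step 4: Conclusion}
Since $u$ satisfies (F2), Lemma~\ref{lem:f} and~\eqref{psi} show that $\int f(u)\varphi\,dx\ge-o(t)$. Testing the equation with $\varphi$ and using~\eqref{localterm} and~\eqref{nonlocalterm}, we find $2\gamma t\,\D_e(u)\le o(t)$. Hence $\D_e(u)=0$, and the theorem follows. \qed

\section{Proof of Theorem~\ref{thm:frac}}\label{sec:frac}

\noindent
We prove the following quantitative statement. With $g\equiv c$, it gives $\D_e(u)=0$ for every $e$, and hence the symmetry claimed in Theorem~\ref{thm:frac}.

\begin{proposition}\label{prop:quant}
Assume the hypotheses of Theorem~\ref{thm:frac}, with~\eqref{overfrac} replaced by the requirement that $u/d^s$ have a positive non-tangential limit $g(\xi)$ at $\sigma$-a.e.~$\xi\in\partial\Omega$. Then, for every unit vector $e$ and every $c>0$,
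$$
\D_e(u)\le C_\star\int_{\partial\Omega}|g^q-c^q|\,d\sigma,
$$
where $C_\star$ depends only on $n$, $q$, $s$, and $\diam\Omega$.
\end{proposition}

For $V\in\R$, we denote by $U_V(r)\coloneqq(r+V)_+^s$ the translates of the half-line profile.

\subsection*{Step 1: Regularity and blow-ups of $u$}
We use the interior estimate of~\cite[Theorem~1.4]{BLS} for $q\ge2$ and of~\cite[Theorem~1.2]{GaL} for $q<2$. If $B_{2\varrho}(x)\subset\Omega$ and $0<\alpha<\min\{1,sq/(q-1)\}$, then
$$
\varrho^\alpha[u]_{C^{0,\alpha}(B_{\varrho/64}(x))}\le C\|u\|_{L^\infty(B_\varrho(x))}+C\bigg(\varrho^{sq}\int_{\R^n\setminus B_\varrho(x)}\frac{u(y)^{q-1}}{|y-x|^{n+sq}}\,dy+\varrho^{sq}\|f(u)\|_{L^\infty}\bigg)^{\frac1{q-1}}.
$$
When $sq>q-1$, the value $\alpha=1$ is also allowed, by~\cite[Theorem~1.1]{BT}.

Take $\varrho=d(x)/2$. Since $u(y)\le C(d(x)+|x-y|)^s$, the right-hand side is at most $Cd(x)^s$. The choice $\alpha=s$ controls $|u(x)-u(y)|$ for $|x-y|<d(x)/128$, and the bound $u\le Cd^s$ does so for all other pairs. Thus,
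\begin{equation}\label{Cs}
|u(x)-u(y)|\le C|x-y|^s\quad\mbox{for all }x,y\in\R^n.
\end{equation}
If $sq>q-1$, the choice $\alpha=1$ gives $|Du|\le Cd^{s-1}$ in $\Omega$. This function is integrable by~\eqref{layer}. So $(u-\eps)_+$ is bounded in $W^{1,1}(\R^n)$ as $\eps\searrow0$, and (F2) holds, as stated in the theorem.

Let $\Gamma$ be a Borel set of full $\sigma$-measure made of points of $\partial^*\Omega$ at which $g$ exists and is positive. For $\xi\in\Gamma$, set
$$
u_{\xi,t}(z)\coloneqq t^{-s}u(\xi+tz).
$$
By~\eqref{distblow}, we have $u_{\xi,t}(z)\to g(\xi)U_0(-z\cdot\nu(\xi))$ for $z\notin\partial H_\xi$. By~\eqref{Cs}, the convergence is locally uniform in $\R^n$. Equivalently,
\begin{equation}\label{expansion}
u(\xi+y)=g(\xi)\big({-y\cdot\nu(\xi)}\big)_+^s+o(|y|^s)\quad\mbox{as }y\to0.
\end{equation}

\subsection*{Step 2: The equation across the boundary}
Define
$$
\mu(x)\coloneqq2\int_\Omega\frac{u(y)^{q-1}}{|x-y|^{n+sq}}\,dy\quad\mbox{for }x\notin\overline\Omega,\qquad\mu\coloneqq0\quad\mbox{in }\overline\Omega.
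$$
By~\eqref{Cs}, we have $\mu\le Cd^{-s}$. In particular, $\mu$ is locally integrable by~\eqref{layer}.

\begin{lemma}\label{lem:across}
For every bounded $\varphi\in W^{s,q}(\R^n)$ with compact support,
$$
\langle Q_Nu,\varphi\rangle=\int_\Omega f(u)\varphi\,dx-\int_{\R^n}\mu\varphi\,dx.
$$
\end{lemma}

\begin{proof}
By mollification and dominated convergence, we may assume that $\varphi$ is smooth. From~\eqref{Cs} it follows that, for all $\psi\in W^{1,1}(\R^n)$,
\begin{equation}\label{Ws1}
|\langle Q_Nu,\psi\rangle|\le C\iint\frac{|\psi(x)-\psi(y)|}{|x-y|^{n+s}}\,dxdy\le C\|\psi\|^{1-s}_{L^1}\|D\psi\|^s_{L^1}.
\end{equation}
Let $\zeta\coloneqq\min\{1,(d/\eta-1)_+\}$. The function $\zeta\varphi$ is the sum of one Lipschitz function compactly supported in $\Omega$ and one compactly supported in $\R^n\setminus\overline\Omega$. The formula holds for the first by the equation, and for the second by the definition of $\mu$. By~\eqref{layer}, the remainder $\psi\coloneqq(1-\zeta)\varphi$ satisfies $\|\psi\|_{L^1}\le C\eta$ and $\|D\psi\|_{L^1}\le C$. We conclude by using~\eqref{Ws1} and letting $\eta\searrow0$.
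\end{proof}

Now fix $e$. By~\eqref{displ} and~\eqref{Cs}, outside $\Omega$ the function $u^t$ is bounded by $Ct^s$ and vanishes where $d>Rt$. By~\eqref{layer}, we deduce that
\begin{equation}\label{outside}
\int_{\R^n\setminus\Omega}u^t\,dx\le Ct^{1+s}\qquad\mbox{and}\qquad\int_{\R^n}\mu u^t\,dx\le Ct.
\end{equation}
Also, $u^t\in W^{s,q}(\R^n)$ by~\eqref{decay}. Combining~\eqref{taylor} with Lemma~\ref{lem:across}, applied to $\varphi=u^t-u$, we get
\begin{equation}\label{mainid}
\E(u^t)-\E(u)=\B(u^t,u)-\int_{\R^n}\mu u^t\,dx+\int_{\R^n}f(u)(u^t-u)\,dx+O(t^{1+s}).
\end{equation}
In view of~\eqref{decay} and~\eqref{outside}, this identity implies~\eqref{Bbound}. Hence Lemma~\ref{lem:f} applies. Together with~\eqref{decay} and~\eqref{mainid}, it yields
\begin{equation}\label{upper}
\limsup_{t\searrow0}\frac1t\bigg(\B(u^t,u)-\int_{\R^n}\mu u^t\,dx\bigg)\le-2\gamma\,\D_e(u).
\end{equation}
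It remains to bound the left-hand side from below.

\subsection*{Step 3: Blow-ups of $u^t$}
We call a line $\{x'\}\times\R$ \emph{good} if it meets $\partial\Omega$ in finitely many points, all of which belong to $\Gamma$ and satisfy $\nu\cdot e\ne0$. By~\eqref{area}, almost every line is good, and $\sigma$-almost every point with $\nu\cdot e\ne0$ lies on a good line. A good line enters or leaves $\Omega$ at each of its boundary points, so $\Omega_{x'}$ is elementary.

For $\xi=(x',r)\in\partial\Omega$ on a good line, let $m(\xi)$ be the center of the component of $\Omega_{x'}$ that has $r$ as an endpoint, and set
$$
V(\xi)\coloneqq-m(\xi)\,\nu(\xi)\cdot e.
$$
Set $V\coloneqq0$ at all other points of $\partial\Omega$. The two endpoints of a component share the same value of $m$ and have opposite signs of $\nu\cdot e$. Therefore~\eqref{area} gives
\begin{equation}\label{meanzero}
|V|\le R\qquad\mbox{and}\qquad\int_{\partial\Omega}V\,d\sigma=0.
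\end{equation}

\begin{lemma}\label{lem:blow}
Let $w_{\xi,t}(z)\coloneqq t^{-s}u^t(\xi+tz)$. For $\sigma$-a.e.~$\xi\in\partial\Omega$,
$$
\lim_{t\searrow0}w_{\xi,t}(z)=g(\xi)\,U_{V(\xi)}\big({-z\cdot\nu(\xi)}\big)\quad\mbox{for every }z\in\R^n.
$$
\end{lemma}

\begin{proof}
If $\xi\in\Gamma$ and $\nu(\xi)\cdot e=0$, the limit of $u_{\xi,t}$ is constant in the direction $e$. By~\eqref{displ}, $w_{\xi,t}$ has the same limit, as required.

Consider then a good line, with boundary points $\xi_j=(x',r_j)$, where $r_1<\dots<r_{2N}$. Fix $z'\in e^\perp$ and $h>0$, and let
$$
P_j(\rho)\coloneqq g(\xi_j)\big({-(z',\rho)\cdot\nu(\xi_j)}\big)_+^s,\qquad S_t\coloneqq\big\{r:u(x'+tz',r)>ht^s\big\}.
$$
The function $P_j$ is monotone and takes the value $h$ at exactly one point $\rho_j$. For $\eta\in\R$ and $t$ small, define the elementary set
$$
G_t^\eta\coloneqq\bigcup_{i=1}^N\big(r_{2i-1}+t(\rho_{2i-1}-\eta),\,r_{2i}+t(\rho_{2i}+\eta)\big).
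$$
We claim that, for each $\eta>0$,
\begin{equation}\label{squeeze}
\overline{G_t^{-\eta}}\subset S_t\subset G_t^\eta\quad\mbox{if $t$ is small enough}.
\end{equation}

First look at points $r=r_j+t\rho$ with $|r-r_j|\le\tau_0$ and $|\rho-\rho_j|\ge\eta$, where $\tau_0>0$ is to be chosen. There are three cases.
\begin{itemize}
\item If $P_j(\rho)>h$, then $P_j(\rho)-h\ge c_\eta(|z'|+|\rho|)^s$, for some $c_\eta>0$ independent of $\rho$. By~\eqref{expansion}, $r\in S_t$, provided $\tau_0$ and $t$ are small.
\item If $P_j(\rho)<h$ and $|\rho|$ is larger than a suitable fixed constant $\rho_*$, then $y=t(z',\rho)$ satisfies $y\cdot\nu(\xi_j)\ge\frac12|e\cdot\nu(\xi_j)||y|$. Hence $\xi_j+y\notin\Omega$ and $r\notin S_t$, provided $\tau_0$ and $t$ are small.
\item If $P_j(\rho)<h$ and $|\rho|\le\rho_*$, then $h-P_j(\rho)$ is bounded away from zero. So $r\notin S_t$ for small $t$, again by~\eqref{expansion}.
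\end{itemize}
Now fix such a $\tau_0$. The points of the line at distance at least $\tau_0$ from every $\xi_j$ form a compact subset of $\Omega$, on which $u$ has a positive minimum, together with a closed set at positive distance from $\overline\Omega$. This completes the proof of~\eqref{squeeze}.

For small $t$, the components of $G_t^{\pm\eta}$ do not collide before time $t$. The one with an endpoint near $r_j$ is translated by $-t\,m(\xi_j)+o(t)$. Apply Lemma~\ref{lem:css}(a) to~\eqref{squeeze}, and recall that $\eta$ is arbitrary. For each fixed $\rho$, we find that for small $t$
$$
w_{\xi_j,t}(z',\rho)>h\ \mbox{ if }P_j\big(\rho+m(\xi_j)\big)>h,\qquad w_{\xi_j,t}(z',\rho)\le h\ \mbox{ if }P_j\big(\rho+m(\xi_j)\big)<h.
$$
Since $h>0$ is arbitrary, $w_{\xi_j,t}(z',\rho)$ tends to $P_j(\rho+m(\xi_j))$. This is the stated limit.
\end{proof}

\subsection*{Step 4: The boundary layer}
Let $\B_1$ denote the functional $\B$ in dimension one, and set
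$$
\mu_1(r)\coloneqq2\int_0^{+\infty}\frac{\rho^{s(q-1)}}{(\rho-r)^{1+sq}}\,d\rho\quad\mbox{for }r<0,\qquad\mu_1(r)\coloneqq0\quad\mbox{for }r\ge0.
$$
On the negative half-line, $\mu_1$ is a constant multiple of $|r|^{-s}$. The following identity is proved in Appendix~\ref{app:1d}.

\begin{lemma}\label{lem:1d}
There is a constant $\kappa\in(0,+\infty)$, depending only on $q$ and $s$, such that
$$
\B_1(U_V,U_0)-\int_\R\mu_1U_V\,dr=-\kappa V\quad\mbox{for every }V\in\R.
$$
\end{lemma}

To localize along $\partial\Omega$, fix $M>R$. By Fubini's theorem, every measurable $\Psi\ge0$ satisfies
\begin{equation}\label{average}
\frac1t\int_{\{d<Mt\}}\Psi\,dx=\int_{\partial\Omega}\bigg(\int_{B_{2M}}\Psi(\xi+tz)\,\omega_t(\xi,z)\,dz\bigg)d\sigma(\xi),
\end{equation}
where
$$
\omega_t(\xi,z)\coloneqq\frac{t^{n-1}}{\sigma(B_{2Mt}(\xi+tz))}\quad\mbox{if }d(\xi+tz)<Mt,
$$
and $\omega_t\coloneqq0$ otherwise. By~\eqref{ass:Omega}, these weights are uniformly bounded for small $t$. For $\xi\in\partial^*\Omega$ and almost every $z$, they converge to
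$$
\omega(\xi,z)\coloneqq\frac1{\Haus^{n-1}(B_{2M}(z)\cap\partial H_\xi)}\quad\mbox{if }|z\cdot\nu(\xi)|<M,
$$
and to $\omega\coloneqq0$ otherwise. The denominator equals the area of the slice of $B_{2M}$ through $z$ parallel to $\partial H_\xi$. Hence
\begin{equation}\label{slice}
\int_{B_{2M}}\psi\big({-z\cdot\nu(\xi)}\big)\,\omega(\xi,z)\,dz=\int_{-M}^M\psi(r)\,dr\quad\mbox{for all measurable }\psi\ge0.
\end{equation}
Below we write $\kappa_n\coloneqq\int_{\R^{n-1}}(1+|y'|^2)^{-\frac{n+sq}2}\,dy'$. Integrating the kernel $|z-y|^{-n-sq}$ along a hyperplane at distance $\tau$ from $z$ gives $\kappa_n\tau^{-1-sq}$.

We first apply~\eqref{average} to
$$
\Psi(x)\coloneqq\int_{\R^n}\frac{\beta\big(u^t(x)-u^t(y),u(x)-u(y)\big)}{|x-y|^{n+sq}}\,dy.
$$
Since $\beta$ is homogeneous of degree $q$,
$$
\Psi(\xi+tz)=\int_{\R^n}\frac{\beta\big(w_{\xi,t}(z)-w_{\xi,t}(y),u_{\xi,t}(z)-u_{\xi,t}(y)\big)}{|z-y|^{n+sq}}\,dy.
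$$
All integrands are non-negative. Fatou's lemma, Lemma~\ref{lem:blow}, and~\eqref{slice} therefore give
$$
\liminf_{t\searrow0}\frac{\B(u^t,u)}t\ge\kappa_n\int_{\partial\Omega}g^q\bigg(\int_{-M}^M\int_\R\frac{\beta\big(\delta U_V(r,r'),\delta U_0(r,r')\big)}{|r-r'|^{1+sq}}\,dr'dr\bigg)d\sigma.
$$
Letting $M\to+\infty$, we obtain
\begin{equation}\label{Blim}
\liminf_{t\searrow0}\frac{\B(u^t,u)}t\ge\kappa_n\int_{\partial\Omega}g^q\,\B_1(U_V,U_0)\,d\sigma.
\end{equation}

Next, we apply~\eqref{average} to $\Psi\coloneqq\mu u^t$, which vanishes outside $\{d<Mt\}$. Let $\xi$ be a point at which Lemma~\ref{lem:blow} holds. If $z\in H_\xi$, then $\Psi(\xi+tz)=0$ for small $t$. If $z\in-H_\xi$, then, for small $t$,
$$
\Psi(\xi+tz)=2w_{\xi,t}(z)\int_{\R^n}\frac{u_{\xi,t}(y)^{q-1}}{|z-y|^{n+sq}}\,dy.
$$
Here $u_{\xi,t}$ vanishes in a fixed neighborhood of $z$ and is bounded by $C|y|^s$, so dominated convergence applies. In both cases,
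$$
\Psi(\xi+tz)\to\kappa_n\,g(\xi)^q\,\big(\mu_1U_{V(\xi)}\big)\big({-z\cdot\nu(\xi)}\big).
$$
Moreover, $\Psi\le C(t/d)^s$. By~\eqref{layer}, the functions $z\mapsto\Psi(\xi+tz)$ are thus bounded in $L^\vartheta(B_{2M})$ for any fixed $\vartheta\in(1,1/s)$, uniformly in $\xi$ and in small $t$. We may pass to the limit by Vitali's theorem in $z$ and by dominated convergence in $\xi$. Since $|V|<M$, the result is
\begin{equation}\label{mulim}
\lim_{t\searrow0}\frac1t\int_{\R^n}\mu u^t\,dx=\kappa_n\int_{\partial\Omega}g^q\bigg(\int_\R\mu_1U_V\,dr\bigg)d\sigma.
\end{equation}

\subsection*{Step 5: Conclusion}
From~\eqref{upper}, \eqref{Blim}, \eqref{mulim}, and Lemma~\ref{lem:1d}, we get
$$
2\gamma\,\D_e(u)\le\kappa\kappa_n\int_{\partial\Omega}g^qV\,d\sigma.
$$
By~\eqref{meanzero}, the last integral equals $\int_{\partial\Omega}(g^q-c^q)V\,d\sigma$, which is at most $R\int_{\partial\Omega}|g^q-c^q|\,d\sigma$. This proves Proposition~\ref{prop:quant}, and with it Theorem~\ref{thm:frac}. \qed

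\section{A Gidas--Ni--Nirenberg type result}\label{sec:gnn}

\noindent
When $\Omega$ is already symmetric, symmetrization does not move its boundary, and no information on the boundary behavior of $u$ is needed. We record the resulting statement. For the mixed operator it holds with any continuous $f$, while the corresponding statement for the Laplacian fails for some H\"older continuous $f$---see~\cite{GNN}. Results for the fractional $(s,q)$-Laplacian obtained by moving planes can be found in~\cite{CL18,YZ}.

\begin{proposition}
Suppose that $(x',\theta r)\in\Omega$ whenever $(x',r)\in\Omega$ and $|\theta|\le1$. Let $u\in C^0(\R^n)$ be a weak solution of~\eqref{mixedprob}, or a weak solution of~\eqref{fracprob} for which one of \emph{(F1)--(F3)} holds. Then $u(x',r)$ is a non-increasing function of $|r|$.
\end{proposition}

\begin{proof}
We keep the origin on the hyperplane of symmetry and take any $R$ with $\Omega\subset B_R$. For $h>0$, the set
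$$
K_h\coloneqq\{(x',\theta r):u(x',r)\ge h,\ |\theta|\le1\}
$$
is a compact subset of $\Omega$. Centered intervals do not move, so $K_h$ contains both $\{u>h\}$ and $\{u^t>h\}$. Test the equation with $(u^t-h)_+-(u-h)_+$ and let $h\searrow0$. The local term, if present, is non-positive by convexity and~\eqref{PS}. By~\eqref{taylor} and~\eqref{decay}, we obtain
$$
\int f(u)(u^t-u)\,dx\le-\B(u^t,u)-\gamma\big(1-e^{-2t}\big)\D_e(u).
$$
In particular,~\eqref{Bbound} holds. In the mixed case, (F2) is satisfied because $u\in W^{1,p}(\R^n)$ has compact support. Lemma~\ref{lem:f} now gives $\D_e(u)=0$, and Proposition~\ref{prop:decay} applies. The hyperplane of symmetry of $u$ must be that of $\Omega=\{u>0\}$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:css}}\label{app:css}

\noindent
Let $G\subset G'$ be elementary sets. An interval with center $m$ and half-length $l$ lies in one with center $m'$ and half-length $l'$ if and only if $|m-m'|\le l'-l$. This condition is preserved while the centers contract. When two components of $T_tG$ touch, the components of $T_tG'$ containing them either coincide or touch at the same point. Hence $T_tG\subset T_tG'$ for all $t$. Clearly, $|T_tG|=|G|$. Also, subsets of $(-R,R)$ stay in this interval, and their components move with speed less than $R$.

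Exhaust $E$ by an increasing sequence of elementary sets $G_j$ with $\overline{G_j}\subset E$. Then $E^t$ is the increasing union of the sets $T_tG_j$. This gives (a) and the first part of (b). The second part of (b) follows by taking $G=(r-Rt,r+Rt)$ in (a). The exhaustion also shows that it suffices to prove (c)--(e) for the flow $T_t$ of elementary sets. As all the quantities involved are continuous in $t$, we may argue between two consecutive collision times. Let $I_i$ denote the components of the first set, and $m_i$ their centers.

For (c), the time derivative of $\int_{T_tG}\psi$ equals $-\sum_im_i\int_{I_i}\psi'$, whose modulus is at most $R\int_\R|\psi'|$.

For (d), we may subtract the constant $k(2R)$ from $k$ and redefine $k$ to be zero outside $[-2R,2R]$. The interaction of two intervals, as a function of the difference of their centers, is then a convolution of three non-negative, even functions that are non-increasing in $[0,+\infty)$. It therefore has the same properties. The difference of the centers contracts, so the interaction does not decrease.

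For (e), barycenters are multiplied by $e^{-t}$, and
$$
\mathsf v(G)=\sum_i|I_i|(m_i-m_G)^2-\frac1{12}\Big(|G|^3-\sum_i|I_i|^3\Big).
$$
Between collisions, the first sum is multiplied by $e^{-2t}$, while the subtracted term is constant and non-negative. Thus $\mathsf v(T_tG)\le e^{-2t}\mathsf v(G)$, and (e) follows from~\eqref{ddec}. \qed

\section{Proof of Lemma~\ref{lem:1d}}\label{app:1d}

\noindent
Here we work in dimension one. By~\cite[Lemma~3.1]{IMS16}, $U_0$ is a weak solution of $Q_NU_0=0$ in $(0,+\infty)$. Since $|\delta U_0(r,r')|\le|r-r'|^s$, estimate~\eqref{Ws1} holds for $U_0$. The cutoff argument of Lemma~\ref{lem:across} and the density of smooth functions in $W^{1,1}(\R)$ then show that
\begin{equation}\label{halfline}
\langle Q_NU_0,\varphi\rangle=-\int_\R\mu_1\varphi\,dr\quad\mbox{for all }\varphi\in W^{1,1}(\R)\mbox{ with compact support}.
\end{equation}
By translation, $\langle Q_NU_1,\varphi\rangle=0$ if, in addition, $\varphi$ vanishes on $(-\infty,-1)$.

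Let $\zeta\in C^\infty_c(\R)$ be even, non-increasing in $[0,+\infty)$, and equal to $1$ on $[-1,1]$. For $h\in(0,1)$, set $\zeta_h(r)\coloneqq\zeta(hr)$. We also write
$$
W\coloneqq U_1-U_0\qquad\mbox{and}\qquad J_V\coloneqq\phi(\delta U_V)-\phi(\delta U_0).
$$
Taking $\varphi=\zeta_hW$ in the two identities above and subtracting, we find
\begin{equation}\label{1dsplit}
\begin{aligned}
\int_\R\mu_1U_1\,dr&=\iint J_1\,\delta(\zeta_hW)\,d\mathsf k\\
&=\iint J_1\,\delta W\,\frac{\zeta_h(r)+\zeta_h(r')}2\,d\mathsf k+\iint J_1\,W(r)\,\delta\zeta_h\,d\mathsf k.
\end{aligned}
\end{equation}
In the last term we used the symmetry of $J_1\,\delta\zeta_h$ in $r$ and $r'$.

Since $\beta(a,b)+\beta(b,a)=(\phi(a)-\phi(b))(a-b)$, the first term in the last line tends to $\B_1(U_1,U_0)+\B_1(U_0,U_1)$ as $h\searrow0$, by monotone convergence. After the change of variables $(r,r')\mapsto(r/h,r'/h)$, the second term becomes
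$$
\iint J_h\,\frac{U_h(r)-U_0(r)}h\,\delta\zeta\,d\mathsf k.
$$
We have $|J_h|\le2|r-r'|^{s(q-1)}$ and $0\le(U_h(r)-U_0(r))/h\le|r|^{s-1}$. The integrand, kernel included, is thus bounded by
$$
2|r|^{s-1}\,\frac{|\zeta(r)-\zeta(r')|}{|r-r'|^{1+s}}.
$$
This function is integrable on $\R^2$, because its integral in $r'$ is at most $C|r|^{s-1}(1+|r|)^{-1-s}$. As $J_h\to0$ pointwise, the second term tends to zero. Hence~\eqref{1dsplit} gives
\begin{equation}\label{1did}\B_1(U_1,U_0)+\B_1(U_0,U_1)=\int_\R\mu_1U_1\,dr<+\infty.
\end{equation}

Let $\Theta(V)\coloneqq\B_1(U_V,U_0)-\int_\R\mu_1U_V\,dr$ and $\kappa\coloneqq\B_1(U_0,U_1)\in(0,+\infty)$. Identity~\eqref{1did} says that $\Theta(1)=-\kappa$. On the other hand, $\mu_1U_{-1}\equiv0$, so that $\Theta(-1)=\B_1(U_{-1},U_0)=\kappa$ by translation invariance. Finally, $\Theta(\lambda V)=\lambda\Theta(V)$ for all $\lambda\ge0$, by scaling. Therefore $\Theta(V)=-\kappa V$. \qed

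\end{document}
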